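# A short elementary proof of Liao's theorems on Lévy processes in compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao (2004) proved that the $L^2$ density of a Lévy process in a compact connected Lie group has a uniformly convergent Fourier series, and that it tends to 1 under a bracket condition. By three separate arguments he showed that the density exists in three cases, and in two of them he found the exact rate of convergence. We give one short proof of all these results. It uses Hunt's formula, the Peter–Weyl theorem and finite-dimensional linear algebra, and needs neither Hörmander's theorem nor heat kernel bounds. It also shows that the bracket condition alone gives a smooth density and an exact rate, with no symmetry and no condition on the jumps.

## 1. The theorem

Let $G$ be a compact connected Lie group of dimension $n\ge1$, with Lie algebra $\mathfrak g$ and normalized Haar measure $dg$. Let $\mu_t$ be the law at time $t$ of a Lévy process in $G$ started at the identity $e$. Regard elements of $\mathfrak g$ as left-invariant vector fields. Hunt's formula [Hu] states that, for smooth $f$,

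$$
Lf(e):=\frac{d}{dt}\Big|_{t=0}\int f\,d\mu_t
=\frac12\sum_{i=1}^n Y_i^2f(e)+Y_0f(e)+\int\big[f(g)-f(e)-df_e(x(g))\big]\,\Pi(dg). \tag{1}
$$

Here $Y_0,\dots,Y_n\in\mathfrak g$, and $x:G\to\mathfrak g$ is a smooth map that inverts $\exp$ near $e$. The Lévy measure $\Pi$ is a positive measure, possibly infinite. It integrates every smooth function that vanishes at $e$ together with its differential. The bracket condition is

$$
Y_1,\dots,Y_n\ \text{ generate the Lie algebra }\mathfrak g. \tag{H}
$$

Let $\pi$ run over the irreducible unitary representations of $G$, one from each equivalence class. Write $d_\pi$ for the dimension of $\pi$, and $\mathbf 1$ for the trivial representation. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. Since $\mu_{s+t}=\mu_s*\mu_t$, the Fourier coefficients of $\mu_t$ at $\pi$ form a continuous semigroup of contractions. Thus

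$$
\int\pi(g)^*\,\mu_t(dg)=e^{tB_\pi},\qquad B_\pi=L(\pi^*)(e),\qquad \|e^{tB_\pi}\|\le1. \tag{2}
$$

**Theorem.**

**(a)** *The eigenvalues of $B_\pi$ have nonpositive real parts. If $\mu_t$ has an $L^2$ density for every $t>0$, then a version of this density is*

$$
p_t(g)=1+\sum_{\pi\ne\mathbf 1}d_\pi\operatorname{Tr}\big(e^{tB_\pi}\pi(g)\big). \tag{3}
$$

*The series converges absolutely and uniformly on $[\eta,\infty)\times G$ for every $\eta>0$.*

*For the remaining parts, assume* (H).

**(b)** *For $\pi\neq\mathbf 1$, the eigenvalues of $B_\pi$ have negative real parts.*

**(c)** *For every $t>0$, $\mu_t$ has a $C^\infty$ density. In particular, (3) holds.*

**(d)** *Among the real parts of the eigenvalues of all the $B_\pi$ with $\pi\ne\mathbf 1$, there is a largest one, $-\lambda<0$. Let $j+1$ be the largest size of a Jordan block of these matrices whose eigenvalue has real part $-\lambda$. For every $\eta>0$ there are $c,C>0$ such that, for $t\ge\eta$,*

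$$
c\,t^je^{-\lambda t}\le\|p_t-1\|_1\le\|p_t-1\|_2\le\|p_t-1\|_\infty\le C\,t^je^{-\lambda t}.
$$

In the normalization of [L1], $\|p_t-1\|_1$ is the total variation distance between $\mu_t$ and Haar measure.

**Corollary.** *Assume* (H).

**(i)** *If every $\mu_t$ is invariant under $g\mapsto g^{-1}$, then each $B_\pi$ with $\pi\ne\mathbf 1$ is Hermitian and negative definite. Hence in (3) we have $e^{tB_\pi}=Q_\pi\operatorname{diag}(e^{t\lambda^\pi_1},\dots,e^{t\lambda^\pi_{d_\pi}})Q_\pi^*$, with $Q_\pi$ unitary and all $\lambda_i^\pi<0$. Part* (d) *holds with $j=0$.*

**(ii)** *Suppose every $\mu_t$ is invariant under conjugation. Put $\chi_\pi=\operatorname{Tr}\pi$, $\psi_\pi=\chi_\pi/d_\pi$ and $b_\pi=L\overline{\psi_\pi}(e)$. Then $B_\pi=b_\pi I$, so*

$$
p_t=1+\sum_{\pi\ne\mathbf 1}d_\pi e^{tb_\pi}\chi_\pi ,
$$

*and* (d) *holds with $j=0$. For $\pi\ne\mathbf 1$,*

$$
-\operatorname{Re}b_\pi=\lambda_\pi+\int(1-\operatorname{Re}\psi_\pi)\,d\Pi,
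\qquad \lambda_\pi:=-\frac12\sum_{i=1}^nY_i^2\overline{\psi_\pi}(e)>0. \tag{4}
$$

*If $G$ is also semisimple, then $-b_\pi=\lambda_\pi+\int(1-\overline{\psi_\pi})\,d\Pi$.*

The factor $\frac12$ in $\lambda_\pi$ is missing from the statement of Theorem 4 in [L1], but appears in its proof.

## 2. Previous work and what is new

Liao's main result is spread over Theorems 1–4 of [L1]; see also [L2, Chapter 4]. All four are contained in the statements above.

| Result in [L1] | Method in [L1] | Here |
|---|---|---|
| Theorem 1: an $L^2$ density, if $Y_1,\dots,Y_n$ span $\mathfrak g$ and $\Pi$ is finite | Interlacing of jumps, induction on their number, small-time heat kernel bound | (c) |
| Theorem 2: given $L^2$ densities, the expansion (3), and $p_t\to1$ under (H) | Monotonicity of $L^2$ norms, a tail estimate, truncation of $\Pi$ | (a), (b), end of Section 3 |
| Theorem 3: density, expansion and rate, under (H) and inversion invariance | Hörmander's theorem, min–max comparison of eigenvalues | Corollary (i) |
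| Theorem 4: the same, under (H) and conjugation invariance | Hörmander's theorem, a separate comparison of character series | Corollary (ii) |

Applebaum gave Fourier criteria for a measure to have an $L^2$ density [A1] or a smooth density [A3]. He verified smoothness for families of central symmetric measures by highest-weight estimates [A2]. Liao and Wang [LW] studied densities of invariant semigroups on symmetric spaces. Applebaum and Le Ngan [AL, Theorem 4.4] present the expansion in (a) for compact groups, following Liao's argument. Recently, Killick and Lee [KL] used the invertibility of the matrices $B_\pi$ to prove a Liouville theorem.

**What is new.** The main contribution is the proof. The three existence arguments, and the analytic theorems behind them, are replaced by the single bound

$$
\|e^{tB_\pi}\|\le \exp\big(t-c\,t\,m_\pi^{\varepsilon}\big),
$$

where $m_\pi^2-1$ is the Casimir eigenvalue of $\pi$. We prove this bound from scratch. Liao's proofs of Theorems 3 and 4 need symmetry because they control $\|e^{tB_\pi}\|$ through the eigenvalues of $B_\pi$. We control it through the quadratic form of $B_\pi$, which works for every matrix.

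As by-products, (c) and (d) hold under (H) alone, and the last formula of the Corollary needs no moment condition on $\Pi$. These statements go beyond [L1], and I do not know an earlier reference for (c) and (d) in this generality.

**Sources of the ideas.** Lemma 1 is a truncation-free form of the real part of [L1, (17)], and the proof of (a) shortens Liao's Cauchy–Schwarz argument. Lemma 2 adapts Kohn's commutator argument [Ko]. Inside an irreducible representation the Laplacian is a scalar, so the pseudodifferential operators in that argument disappear. The inequality of Lemma 2 is itself known, with a better exponent in general: Garetto and Ruzhansky [GR] derive it from the Rothschild–Stein theory [RS]. Lemma 3 is the easy upper bound in Weyl's law. None of these results is assumed below.

We use the Peter–Weyl theorem in the following form [BD, Chapter III]. The functions $\sqrt{d_\pi}\,\pi_{ik}$ are orthonormal and span a dense subspace of $C(G)$. In particular, Parseval's identity holds:

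$$
\|f\|_2^2=\sum_\pi d_\pi\|\hat f(\pi)\|_{\rm HS}^2,\qquad \hat f(\pi)=\int f(g)\pi(g)^*\,dg.
$$

## 3. Proof of (a) and (b)

For $X\in\mathfrak g$ and $v$ in the space of $\pi$, write $Xv$ for $d\pi(X)v$. The operators $d\pi(X)$ are skew-Hermitian. Put

$$
E(v)=\frac12\sum_{i=1}^n|Y_iv|^2 .
$$

**Lemma 1.** *For every unit vector $v$,*

$$
-\operatorname{Re}\langle B_\pi v,v\rangle=E(v)+\int\big(1-\operatorname{Re}\langle\pi(g)v,v\rangle\big)\,\Pi(dg)\ \ge\ E(v).
$$

*Proof.* Apply (1) to $f(g)=1-\operatorname{Re}\langle\pi(g)v,v\rangle$. By (2), $Lf(e)=-\operatorname{Re}\langle B_\pi v,v\rangle$. Since $f\ge0=f(e)$, we have $df_e=0$. Finally, $Y_i^2f(e)=-\operatorname{Re}\langle Y_i^2v,v\rangle=|Y_iv|^2$. ∎

*Proof of (a).* The claim about eigenvalues is Lemma 1 applied to an eigenvector. For $t\ge\eta$, write $e^{tB_\pi}=e^{\eta B_\pi/2}\,e^{(t-\eta)B_\pi}\,e^{\eta B_\pi/2}$. The middle factor and $\pi(g)$ are contractions, so Cauchy–Schwarz gives

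$$
d_\pi\big|\operatorname{Tr}(e^{tB_\pi}\pi(g))\big|\le d_\pi\|e^{\eta B_\pi/2}\|_{\rm HS}^2 .
$$

By Parseval's identity, the right side has sum $\|p_{\eta/2}\|_2^2<\infty$. So (3) converges absolutely and uniformly on $[\eta,\infty)\times G$. It is the Fourier series of the density of $\mu_t$, so its sum is a version of that density. ∎

*Proof of (b).* Suppose $E(v)=0$ for a unit vector $v$. The Lie subalgebra $\{X:Xv=0\}$ contains $Y_1,\dots,Y_n$, so by (H) it equals $\mathfrak g$. Since $G$ is connected, it fixes $v$, and irreducibility gives $\pi=\mathbf 1$. Hence for $\pi\ne\mathbf 1$ we have $E(v)>0$ for all unit vectors $v$. Now apply Lemma 1 to an eigenvector. ∎

By (b), each term of the uniformly convergent sum in (3) tends to 0 as $t\to\infty$, uniformly in $g$. So $p_t\to1$ uniformly. This already completes the proof of Liao's Theorem 2.

## 4. Two estimates

Fix an $\operatorname{Ad}(G)$-invariant inner product on $\mathfrak g$ and an orthonormal basis $X_1,\dots,X_n$. The operator $\sum_k d\pi(X_k)^2$ commutes with $\pi(G)$, so it is a scalar by Schur's lemma. Hence there is a number $m_\pi\ge1$ such that

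$$
m_\pi^2=1+\sum_{k=1}^n|X_kv|^2\qquad\text{for every unit vector }v. \tag{5}
$$

By Cauchy–Schwarz, it follows that

$$
\|d\pi(X)\|\le m_\pi|X|\qquad(X\in\mathfrak g). \tag{6}
$$

**Lemma 2.** *Under* (H) *there are $c,\varepsilon>0$ such that $1+E(v)\ge c\,m_\pi^{\varepsilon}$ for all $\pi$ and all unit vectors $v$.*

*Proof.* Write $m=m_\pi$ and $N(X)=1+|Xv|$. Constants $C$ may depend on the elements of $\mathfrak g$ involved, but not on $\pi$ or $v$. For $X,Z\in\mathfrak g$, (6) gives

$$
|XZv|\le|ZXv|+|[X,Z]v|\le C\,m\,N(X).
$$

Take $Z=[Y,X]$. Skew-symmetry and this bound, applied to both $X$ and $Y$, give

$$
|Zv|^2=\langle YXv-XYv,Zv\rangle=\langle Yv,XZv\rangle-\langle Xv,YZv\rangle\le C\,m\,N(X)N(Y).
$$

Since $m\ge1$ and $N\ge1$, we obtain

$$
N([Y,X])^2\le C\,m\,N(X)N(Y). \tag{7}
$$

Let $s=\max_{1\le i\le n}N(Y_i)$. We claim that every bracket $Z=[Y_{i_1},[Y_{i_2},\dots,Y_{i_k}]\cdots]$ of length $k$ in $Y_1,\dots,Y_n$ satisfies

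$$
N(Z)\le C\,s\,m^{1-2^{1-k}}.
$$

For $k=1$ this is the definition of $s$. If it holds for $Z$, then (7) gives $N([Y_i,Z])^2\le Cs^2m^{2-2^{1-k}}$, which is the claim for length $k+1$.

By (H) and the Jacobi identity, there is an $r$ such that these brackets of length at most $r$ span $\mathfrak g$. Write $X_1,\dots,X_n$ as linear combinations of them, and put $\varepsilon=2^{2-r}$. Then (5) gives $m^2\le Cs^2m^{2-\varepsilon}$. Therefore $m^\varepsilon\le Cs^2\le 4C\,(1+E(v))$. ∎

**Lemma 3.** *There is a constant $C$ such that $\sum_{m_\pi\le R}d_\pi^2\le CR^n$ for all $R\ge1$.*

*Proof.* Let $D=\{\exp X:|X|\le1/(2R)\}$. Since $\exp$ is a diffeomorphism near $0$, the Haar measure of $D$ satisfies $|D|\ge cR^{-n}$. Put $\varphi=1_D/|D|$.

Suppose $m_\pi\le R$. By (6) and the inequality $|e^{i\theta}-1|\le|\theta|$, we have $\|\pi(g)-I\|\le\frac12$ on $D$. Hence $\|\hat\varphi(\pi)-I\|\le\frac12$, so every column of $\hat\varphi(\pi)$ has length at least $\frac12$. Parseval's identity gives

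$$
\frac14\sum_{m_\pi\le R}d_\pi^2\le\|\varphi\|_2^2=\frac1{|D|}\le \frac{R^n}{c}. \qquad ∎
$$

## 5. Proof of (c), (d) and the Corollary

Let $u(t)=e^{tB_\pi}u(0)$. By Lemmas 1 and 2,

$$
\frac d{dt}|u|^2=2\operatorname{Re}\langle B_\pi u,u\rangle\le2(1-c\,m_\pi^\varepsilon)|u|^2 .
$$

Integrating gives the bound announced in Section 2:

$$
\|e^{tB_\pi}\|\le\exp\big(t-c\,t\,m_\pi^\varepsilon\big)\qquad(t\ge0). \tag{8}
$$

Group the representations by the integer part of $m_\pi$. Then (8) and Lemma 3 give

$$
S_k(t):=\sum_\pi d_\pi^2\,m_\pi^k\,\|e^{tB_\pi}\|<\infty\qquad(t>0,\ k\ge0). \tag{9}
$$

*Proof of (c).* Fix $t>0$ and define $p_t$ by the series (3). Apply any $k$ of the fields $X_1,\dots,X_n$ in succession to its $\pi$-th term. By (6), the result is bounded by $d_\pi^2m_\pi^k\|e^{tB_\pi}\|$. So by (9) the series converges uniformly with all its derivatives, and $p_t\in C^\infty(G)$.

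By orthogonality, $\hat p_t(\pi)=e^{tB_\pi}$ for every $\pi$. Thus the measures $p_t\,dg$ and $\mu_t$ agree on a dense subspace of $C(G)$, and so they are equal. ∎

*Proof of (d).* Let $M(t)=\sup_{\pi\ne\mathbf 1}\|e^{tB_\pi}\|$. For $\pi\ne\mathbf 1$ we have $e^{tB_\pi}=\int(p_t-1)\pi^*\,dg$. For $t\ge\eta$ we also have $\|e^{tB_\pi}\|\le\|e^{\eta B_\pi}\|\,M(t-\eta)$. These two facts and (3) give

$$
M(t)\le\|p_t-1\|_1\le\|p_t-1\|_2\le\|p_t-1\|_\infty\le S_0(\eta)\,M(t-\eta). \tag{10}
$$

It remains to estimate $M$. Fix any $K>0$. By (8) and Lemma 3, all but finitely many $\pi$ satisfy $\|e^{tB_\pi}\|\le e^{-Kt}$ for all $t\ge0$, and the eigenvalues of these $B_\pi$ have real parts at most $-K$. Hence the largest real part $-\lambda$ is attained, and by only finitely many $\pi$. By (b), $\lambda>0$.

Now take $K=\lambda+1$, and put the finitely many remaining matrices $B_\pi$, $\pi\ne\mathbf 1$, in Jordan form. This shows that, for $t\ge0$, $M(t)$ lies between two positive multiples of $(1+t)^je^{-\lambda t}$. Substituting in (10) proves (d). ∎

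*Proof of the Corollary.* (i) Since $\pi(g^{-1})=\pi(g)^*$, inversion invariance makes the integral in (2) Hermitian. Its derivative $B_\pi$ at $t=0$ is then Hermitian too. Apply the spectral theorem and (b).

(ii) Conjugation invariance makes the integral in (2) commute with $\pi(G)$. By Schur's lemma, $B_\pi$ is a scalar, and taking traces shows that this scalar is $b_\pi$.

Average Lemma 1 over an orthonormal basis. The average of $E(v)$ is $-\frac1{2d_\pi}\sum_i\operatorname{Tr}\big(d\pi(Y_i)^2\big)=\lambda_\pi$, which is positive by the proof of (b). This gives (4).

If $G$ is semisimple, then $\mathfrak g=[\mathfrak g,\mathfrak g]$, so every $d\pi(X)$ has trace zero. Hence the differential of $\overline{\psi_\pi}$ vanishes at $e$, and the last formula is (1) with $f=\overline{\psi_\pi}$. ∎

## 6. The factor $t^j$ can occur

Without symmetry, Liao's purely exponential two-sided bounds can fail. Take $G=SO(3)$ with generators $X_iw=e_i\times w$, and let

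$$
L=3X_1^2+X_2^2+X_3^2+X_3 .
$$

In the standard representation,

$$
B_\pi=\begin{pmatrix}-2&1&0\\-1&-4&0\\0&0&-4\end{pmatrix}.
$$

This matrix has a Jordan block of size 2 with eigenvalue $-3$, and the further eigenvalue $-4$. Every other nontrivial irreducible representation has spin $\ell\ge2$. There $E(v)\ge\sum_i|X_iv|^2=\ell(\ell+1)\ge6$ for unit vectors $v$, so by Lemma 1 the eigenvalues have real parts at most $-6$. Hence $\lambda=3$ and $j=1$, and the total variation distance to Haar measure has exact order $te^{-3t}$.
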